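# Polynomial bounds for sumsets of higher convex functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be $k$-convex and let $A\subset\mathbb R$ satisfy $|A+A-A|\le K|A|$. Bradshaw, sharpening work of Hanson, Roche-Newton and Rudnev, proved that $|2^kf(A)-(2^k-1)f(A)|\gg_k|A|^{k+1}K^{-(2^{k+1}-k-2)}$. We show that, at the cost of a factor $|A|^{\varepsilon}$, both the exponent of $K$ and the number of summands can be made polynomial in $k/\varepsilon$, and that no subtractions are needed. For bounded $K$ we obtain the sharp order $|A|^{k+1}$ with $2k^5+1$ summands. We also observe that Bradshaw's conjecture on $f(A-A)$ is false for large $k$.

## 1. Introduction

A function $f\in C^k(I)$ on an interval $I$ is *$k$-convex* if $f,f',\dots,f^{(k)}$ are all strictly monotone. Throughout, $k\ge1$ and $A\subset I$ is a finite nonempty set with
$$|A|=N,\qquad |A+A-A|\le KN.$$
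We write $mX$ for the $m$-fold sumset, with $0X=\{0\}$. We write $X^{(m)}$ for the $m$-fold product set and $\lambda\cdot X$ for a dilate. Implied constants never depend on $f$, $I$ or $A$.

### Known results

Hanson, Roche-Newton and Rudnev [HRR] iterated the squeezing argument of [RSSS] to prove the following bound up to logarithmic factors, and Bradshaw [Br] removed those factors. For $k$-convex $f$,
$$|2^kf(A)-(2^k-1)f(A)|\gg_k \frac{N^{k+1}}{K^{2^{k+1}-k-2}}.\tag{1}$$
The power $N^{k+1}$ is optimal, as $A=\{1,\dots,N\}$ and $f(x)=x^{k+1}$ show.

To my knowledge, (1) is the best known bound for general $k$. Mansfield [Ma] showed that, for at least one of two suitably independent analytic functions, the right side can be replaced by $N^{k+1/2}K^{-(5\cdot2^{k-2}-k-3/2)}$, with a constant depending on the functions. The dependence on $k$ there is still exponential. For $k=1$, Cushman, Demeter and Wu [CDW] proved a near-optimal energy estimate, which gives a version with sums only.

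### New results

**Theorem 1.1.** *There is an absolute constant $C_0$ with the following property. Let $f$ be $k$-convex, let $0<\varepsilon\le1$, and put $q=\lceil C_0k/\varepsilon\rceil$. Then*
$$|q^{21}f(A)|\gg_{k,\varepsilon}\frac{N^{k+1-\varepsilon}}{K^{q^{32}}}.$$

Taking $\varepsilon=1/k$, or taking $\varepsilon=1$ with $k+1$ in place of $k$, gives a direct comparison with (1).

**Corollary 1.2.** *For all sufficiently large $k$,*
$$|2^kf(A)-(2^k-1)f(A)|\gg_k\begin{cases}N^{k+1-1/k}\,K^{-O(k^{64})}&\text{if $f$ is $k$-convex},\\ N^{k+1}\,K^{-O(k^{32})}&\text{if $f$ is $(k+1)$-convex}.\end{cases}$$

For large $k$, the first bound beats (1) whenever $K\ge N^{2^{-k}/k}$. To guarantee $\gg N^k$ sums, (1) requires $K\le N^{1/(2^{k+1}-k-2)}$ and $2^{k+1}-1$ summands. Theorem 1.1 requires only $K\le N^{c/k^{32}}$ and $O(k^{21})$ summands.

For bounded $K$ the loss of $N^\varepsilon$ can be removed.

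**Theorem 1.3.** *If $f$ is $k$-convex, then $|(k^5+1)f(A)-k^5f(A)|\gg_{k,K}N^{k+1}$.*

This uses fewer summands than (1) for every $k\ge23$. It improves on [HRR] and [Br] even for $A=\{1,\dots,N\}$.

The powers of $q$ in Theorem 1.1 have not been optimised, but polynomial growth in $k$ is necessary. At least $k+1-\varepsilon$ summands are needed. The example $A=\{1^2,\dots,N^2\}$, $f(x)=\sqrt x$ shows that the exponent of $K$ must be at least $k-\varepsilon$. The results here do not improve (1) for small $k$, and I do not know whether $N^{k+1}K^{-k^{O(1)}}$ holds for functions that are merely $k$-convex.

Here is a sum-product consequence, for which (1) gives only an exponent of order $\log h$.

**Corollary 1.4.** *Let $h$ be sufficiently large and let $X\subset(0,\infty)$ be finite. If $|X+X|\le|X|^{1+1/h}$, then $|X^{(h)}|\gg_h|X|^{h^{1/33}}$. If $|XX|\le|X|^{1+1/h}$, then $|(X+1)^{(h)}|\gg_h|X|^{h^{1/33}}$.*

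*Proof.* Apply Theorem 1.1 with $\varepsilon=1$ and $k=\lfloor h^{1/33}\rfloor+2$, so that $3q^{32}\le h$. In the first case take $A=X$ and $f=\log$. In the second take $f(x)=\log(1+e^x)$. Each derivative of this function has finitely many zeros, so it is $k$-convex on an interval containing a set $A\subset\log X$ with $|A|\gg_h|X|$. In both cases Plünnecke's inequality gives $K\ll_h|X|^{3/h}$. ∎

Section 7 contains the counterexample to Bradshaw's conjecture.

### Method

The proof of (1) finds $k$-dimensional Hilbert cubes in $A$, and their $2^k$ vertices cause both exponential losses. We use Prouhet–Tarry–Escott patterns with $O(k^3)$ points instead. Such patterns were used in related problems by Croot and Hart [CH] and by Bush and Croot [BC]. Their existence inside sets of small doubling is studied by Croot, Mao and Yip [CMY].

The main new point is that the pattern need not lie in $A$. Lemma 3.1 shows that, if the sumsets of $f(A)$ are small, then values of $f$ at many points outside $A$ are approximated by short sums from $f(A)$, up to a small set of translates. This produces short sums that behave like multiples of $f',\dots,f^{(k)}$. Lemma 4.1 controls the approximation errors, and a squeezing argument finishes the proof.

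## 2. Tools

Put
$$S_m=mf(A)-mf(A).$$
These sets are symmetric and increasing in $m$, and $S_m+S_{m'}=S_{m+m'}$. We use two standard inequalities for finite nonempty sets of reals.

* **Plünnecke–Ruzsa** (see [TV]). If $|X+Y|\le\alpha|X|$, then $|mY-nY|\le\alpha^{m+n}|X|$.
* **Bukh** [Bu]. If $|B-B|\le\alpha|B|$ and $x\in\mathbb Z$, then $|B-x\cdot B|\le\alpha^{O(\log(2+|x|))}|B|$.

Let $\operatorname{gap}Y$ be the least distance between two distinct elements of $Y$. For an interval $J$, let $|J|$ be its length. We use squeezing in the following form.

**Lemma 2.1.** *Let $Y_0,\dots,Y_n$ be finite sets of reals, each with at least two elements, such that $\operatorname{gap}Y_i\ge2\operatorname{diam}Y_{i+1}$ for $i<n$. Then $|Y_0+\dots+Y_n|=\prod_i|Y_i|$.*

*Proof.* The diameters at least halve at each step. Hence $\sum_{l>i}\operatorname{diam}Y_l<\operatorname{gap}Y_i$ for every $i$. Two sums whose terms first differ at index $i$ are therefore unequal. ∎

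The next lemma is a form of the equidistribution idea used in [Br].

**Lemma 2.2.** *(a) If a finite set $X$ has $P$ subsets with disjoint convex hulls, each of diameter at least $d$, then $P\,|(X-X)\cap[0,d]|\le|X+X-X|$.*

*(b) Let $2\le n\le N$. There are $d>0$ and a family $\mathcal B$ of at least $N/(112Kn)-2$ subsets of $A$, called blocks, with these properties. Each block has $n$ elements and diameter at most $d$. The set $D=(A-A)\cap[-d,d]$ has $|D|\le8Kn$. The intervals*
$$I_B=[\min B-d,\ \min B+2d]\qquad(B\in\mathcal B)$$
*are pairwise disjoint and contained in $I$.*

*Proof.* (a) For each of the subsets $G$, the set $\min G+((X-X)\cap[0,d])$ lies in $X+X-X$ and in the convex hull of $G$.

(b) Form $P=\lfloor N/n\rfloor\ge N/(2n)$ disjoint blocks of $n$ consecutive elements of $A$, and let $d$ be a median of their diameters. At least $P/2$ blocks have diameter at least $d$, so (a) gives $|D\cap[0,d]|\le4Kn$. Thus $|D|\le8Kn$, and every interval of length $d$ contains at most $4Kn$ points of $A$.

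Now keep the blocks of diameter at most $d$, of which there are at least $P/2$. If $I_{B'}$ meets $I_B$, then $B'\subset[\min B-3d,\min B+4d]$. This allows at most $28K$ blocks $B'$, including $B$ itself. A greedy choice gives at least $P/(56K)$ disjoint intervals $I_B$. After discarding the first and the last, the rest lie in the convex hull of $A$. ∎

**Lemma 2.3.** *If $|B|\ge2j$ and $|B-B|\le\alpha|B|$, then there are distinct $t_1,\dots,t_j\in B-B$ and a set $W\subset B$ such that $|W|\ge(2\alpha)^{-j}|B|$ and $W+t_i\subset B$ for all $i$.*

*Proof.* There are at least $|B|(|B|/2)^j$ tuples $(w,b_1,\dots,b_j)\in B^{j+1}$ with the $b_i$ distinct. The vector $(b_i-w)_{i\le j}$ takes at most $(\alpha|B|)^j$ values. Take its most frequent value. ∎

We need Prouhet–Tarry–Escott patterns of an exact order. The existence of such patterns of polynomial length goes back to Hua [Hu]. We also need a bound on the entries, so we include a proof based on Linnik's $p$-adic approach to Vinogradov's mean value theorem.

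**Lemma 2.4.** *Let $j\ge1$ and $r=2j^3$. There are signs $\sigma_1,\dots,\sigma_r\in\{\pm1\}$ and integers $0\le x_1,\dots,x_r\le\exp(O(j^3))$ such that*
$$\sum_i\sigma_ix_i^l=0\quad(0\le l<j),\qquad a_j:=\frac1{j!}\sum_i\sigma_ix_i^j>0.$$

*Proof.* Choose a prime $p$ with $j^8<p\le2j^8$, and put $\gamma(x)=(x,x^2,\dots,x^j)$. Let $V(s,X)$ be the number of distinct sums of $s$ vectors $\gamma(x)$ with integers $0\le x<X$. Let $\mathcal L=p\mathbb Z\times p^2\mathbb Z\times\dots\times p^j\mathbb Z$.

Consider the sums $\gamma(x_1)+\dots+\gamma(x_j)$ with $0\le x_i<p^j$ and the $x_i$ distinct modulo $p$. By Newton's identities they take $\binom pj$ values modulo $p$. The Jacobian is $j!$ times a Vandermonde determinant, so it is a unit modulo $p$. By Hensel's lemma, every lift modulo $p^j$ of each of these values is attained. The number of cosets of $\mathcal L$ met by these sums is therefore
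$$\binom pj p^{j(j-1)/2}\ge j^{-j}p^{j(j+1)/2}.$$
The sums $\gamma(py_1)+\dots+\gamma(py_s)$ with $0\le y_i<X$ give $V(s,X)$ elements of $\mathcal L$. Hence
$$V(s+j,pX)\ge j^{-j}p^{j(j+1)/2}\,V(s,X)\qquad(X\ge p^{j-1}).$$
Iterate this $j^2$ times, starting from $V(0,p^{j-1})=1$. With $s=j^3$ and $X=p^{j^2+j-1}$, we obtain $V(s,X)\ge j^{-j^3}p^{(j^4+j^3)/2}$.

The first $j-1$ coordinates of these sums take at most $s^{j-1}X^{j(j-1)/2}\le j^{3j^3}p^{j^4/2}$ values. This is less than $V(s,X)$, because $p>j^8$. So two sums agree in the first $j-1$ coordinates and differ in the last. Subtract them in the appropriate order. ∎

We fix one such pattern for each $j$.

## 3. Approximating derivatives by short sums

In this section $1\le j\le k$, and $B\subset A$ satisfies $|B|\ge2j$ and $|B-B|\le\alpha|B|$. Put $\Delta=\operatorname{diam}B$. Assume that
$$B^*=[\min B-\Delta,\ \max B+\Delta]\subset I,$$
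and put $\omega=\max_{B^*}f^{(j)}-\min_{B^*}f^{(j)}$. Finally, suppose that an integer $s\ge j^3$ and a real number $L\ge1$ satisfy
$$|sf(A)|^j\le L^s.\tag{2}$$

The next lemma combines Ruzsa's covering argument with an iteration in the spirit of Sanders [Sa].

**Lemma 3.1 (covering).** *Let $\eta=s(2\Delta)^j\omega$. There are $z\in B$ and $U\subset B$, with $|U|\ge(2\alpha)^{-j-s}|B|$, such that for every $u\in U$ there is a set $X_u\subset\mathbb R$ with $|X_u|\le L$ and*
$$f(z+U-u)\subset X_u+S_s+[-\eta,\eta].$$

*Proof.* For $w\in B$ let $g_w$ be the function $t\mapsto f(w+t)$ on $[-\Delta,\Delta]$. Call a family of functions on this interval *separated* if any two members are at distance greater than $\eta$ in the supremum norm. For nonempty $W\subset B$ put $g(W)=\{g_w:w\in W\}$. Let $\Phi_n(W)$ be the largest size of a separated subset of the sumset $n\,g(W)$. In particular $\Phi_0(W)=1$.

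*Step 1: an initial bound.* Take $W_0$ and $t_1,\dots,t_j$ from Lemma 2.3. Suppose that two elements of $s\,g(W_0)$ agree at all the $t_i$, and let $F$ be their difference. Then $|F^{(j)}|\le s\omega$. By Rolle's theorem, each of $F,F',\dots,F^{(j-1)}$ has a zero in $[-\Delta,\Delta]$. Integrating $j$ times gives $\|F\|_\infty\le\eta$.

A member of a separated subset of $s\,g(W_0)$ is therefore determined by its values at the $t_i$. These values lie in $sf(A)$, so (2) gives $\Phi_s(W_0)\le L^s$.

*Step 2: iteration.* Call $t\in B-B$ *popular* for $W$ if $|W\cap(B-t)|\ge|W|/(2\alpha)$. Given $W_i$ with $i<s$, suppose that some $t$ popular for $W_i$ satisfies
$$\Phi_{s-i-1}\big(W_i\cap(B-t)\big)<\Phi_{s-i}(W_i)/L.$$
In that case put $W_{i+1}=W_i\cap(B-t)$, and otherwise stop. We cannot reach $W_s$, since that would give $1=\Phi_0(W_s)<L^{-s}\Phi_s(W_0)\le1$.

So we stop at some $W=W_i$ with $i<s$, and $|W|\ge(2\alpha)^{-j-s+1}|B|$. With $n=s-i$, we have
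$$\Phi_n(W)\le L\,\Phi_{n-1}\big(W\cap(B-t)\big)\quad\text{for every $t$ popular for $W$.}\tag{3}$$

*Step 3: covering.* Fix $t$ popular for $W$, and let $E$ be a largest separated subset of $(n-1)\,g(W\cap(B-t))$. Choose a maximal $Y\subset W$ such that the indexed family $(g_y+e)_{y\in Y,\,e\in E}$ is separated. This family lies in $n\,g(W)$, so $|Y||E|\le\Phi_n(W)$. By (3), $|Y|\le L$.

By maximality, for each $w\in W$ there are $y\in Y$ and $e,e'\in E$ with $\|g_w+e-g_y-e'\|_\infty\le\eta$. Evaluate at $t$. Since $e(t),e'(t)\in(n-1)f(B)$, we obtain
$$f(W+t)\subset f(Y+t)+S_s+[-\eta,\eta].\tag{4}$$

*Step 4: choice of $z$.* The number of pairs $(w,z)\in W\times B$ for which $z-w$ is not popular is at most $|B-B||W|/(2\alpha)\le|B||W|/2$. Hence, for some $z\in B$, the set
$$U=\{u\in W: z-u\text{ is popular for }W\}$$
has at least $|W|/2$ elements. For $u\in U$, apply (4) with $t=z-u$. ∎

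We next place patterns in $z+U-u$, allowing a different $u$ for each point of the pattern. A similar device was used by Croot, Ruzsa and Schoen [CRS] to find progressions in sparse sumsets.

**Lemma 3.2.** *There is an absolute constant $C_1\ge1$ with the following property. Let $r=2j^3$, $Q\ge1$ and $M\ge L^r(2\alpha)^{C_1rs}$. Suppose that every subset of $B$ with at least $|B|/M$ elements has diameter at least $\Delta/Q$. Then there are $z\in B$, $y\in S_{2rs}$ and $H,H'\in B-B$ such that $c=a_j(H^j-H'^j)$ satisfies*
$$a_j(\Delta/Q)^j\le c\le a_j\Delta^j,\qquad |y-cf^{(j)}(z)|\ll_{j,s}\Delta^j\omega.$$

*Proof.* Take $z,U,X_u,\eta$ from Lemma 3.1 and $(\sigma_i,x_i)_{i\le r}$ from Lemma 2.4.

Start with $V=U$, and do the following for $i=1,\dots,r$. Let $v_i$ be the most frequent value of $u-x_ih$ over $(u,h)\in U\times V$, and replace $V$ by $\{h\in V:v_i+x_ih\in U\}$. By Bukh's inequality, the proportion of $V$ retained at each step is at least
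$$\frac{|U|}{|B-x_i\cdot B|}\ge(2\alpha)^{-j-s}\alpha^{-O(j^3)}\ge(2\alpha)^{-O(s)}.$$
For a suitable absolute $C_1$, the final set therefore satisfies $|V|\ge(2\alpha)^{-C_1rs}|B|$. It also satisfies $v_i+x_i\cdot V\subset U$ for all $i$.

Let $h_0=\min V$ and $u_i=v_i+x_ih_0\in U$. For $h\in V$ we have $x_i(h-h_0)\in U-u_i$. Hence
$$G(h):=\sum_{i=1}^r\sigma_if\big(z+x_i(h-h_0)\big)\in X+S_{rs}+[-r\eta,r\eta],\tag{5}$$
where $X=\sum_i\sigma_i\cdot X_{u_i}$ has at most $L^r$ elements. Also $|x_i(h-h_0)|\le\Delta$, so Taylor's theorem and Lemma 2.4 give
$$\big|G(h)-a_j(h-h_0)^jf^{(j)}(z)\big|\le r\Delta^j\omega.\tag{6}$$

At least $|V|/L^r\ge|B|/M$ values of $h$ use the same element of $X$ in (5). By hypothesis, two of them satisfy $h-h'\ge\Delta/Q$. By (5), the difference $G(h)-G(h')$ is within $2r\eta$ of some $y\in S_{2rs}$.

Put $H=h-h_0$ and $H'=h'-h_0$. Then $0\le H'<H\le\Delta$, so $(\Delta/Q)^j\le(H-H')^j\le H^j-H'^j\le\Delta^j$. Finally, (6) gives $|y-cf^{(j)}(z)|\le2r\eta+2r\Delta^j\omega$. ∎

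## 4. Separating the values of a derivative

Lemma 3.2 determines $f^{(j)}(z)$ only to within about $Q^j\omega$, and $Q$ is not bounded in terms of $N$. We therefore need many blocks on which the values of $f^{(j)}$ differ by much more than this error.

**Lemma 4.1.** *Let $b\ge1$ be an integer and let $R,T\ge1$. Let $\mathcal J$ be a family of $n\ge20bT$ pairwise disjoint compact intervals of positive length. Let $h_1,\dots,h_b>0$ satisfy $h_{l+1}\ge4Rh_l$. Suppose that a finite set $Z$ meets $h_l\cdot J$ for every $l\le b$ and every $J\in\mathcal J$, and that $|bZ|\le T^b$.*

*Then there are $\Lambda>0$ and a subfamily of at least $n/(200b^2T^3)$ intervals such that:*

1. *its members all lie in $[\Lambda,2\Lambda]$, or all lie in $[-2\Lambda,-\Lambda]$;*
2. *distinct members $J,J'$ satisfy $\operatorname{dist}(J,J')\ge R\max(|J|,|J'|)$.*

*Proof.* Given $\xi\in\mathbb R$, divide the intervals not containing $\xi$ into *$\xi$-classes*. The class of $J$ is determined by the side of $\xi$ on which it lies and by the integer $e$ with $2^e\le\operatorname{dist}(\xi,J)<2^{e+1}$. By disjointness, all members of a class except possibly the farthest lie in $\xi+[2^e,2^{e+1}]$ or in $\xi-[2^e,2^{e+1}]$, according to the side.

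*Claim 1. For every $\xi$ there are at most $6bT$ nonempty $\xi$-classes.*

Suppose that there are $P$ classes to the right of $\xi$, with exponents $e_1<\dots<e_P$. Choose $J_i$ in the $i$th class, and choose $\zeta_i\in J_i$ with $h_1\zeta_i\in Z$. For $i\le P-3$,
$$0<\zeta_i-\xi<\operatorname{dist}(\xi,J_{i+1})<2^{e_{i+1}+1}\le\tfrac12(\zeta_{i+3}-\xi).$$
So the $P'=\lceil P/3\rceil$ numbers $\zeta_1,\zeta_4,\zeta_7,\dots$ have distinct sums over $b$-element subsets. If $P'\ge b$, then $(P'/b)^b\le\binom{P'}b\le|bZ|\le T^b$. In either case $P'\le bT$, so $P\le3bT$. The left side is symmetric.

*Claim 2. An interval of length $v$ contains at most $2T$ members of $\mathcal J$ of length at least $v/(2R)$.*

Suppose that it contains $P>2$ such members. Taking alternate ones gives $P'=\lceil P/2\rceil$ intervals at mutual distance at least $v/(2R)$. Let $Y_l\subset Z$ consist of one point of $h_l\cdot J$ for each chosen $J$. Then
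$$\operatorname{gap}Y_{l+1}\ge h_{l+1}v/(2R)\ge2h_lv\ge2\operatorname{diam}Y_l.$$
Lemma 2.1, applied to $Y_b,\dots,Y_1$, gives $P'^b\le|bZ|\le T^b$. This proves the claim.

Now apply Claim 1 with $\xi=0$. Take the largest class and discard its farthest member. This leaves at least $(n-1)/(6bT)-1\ge n/(10bT)$ intervals with property 1.

Let $J$ be a shortest remaining interval, and fix $\xi\in J$. If a remaining interval $J'\ne J$ violates property 2 with $J$, then
$$\operatorname{dist}(\xi,J')<|J|+R|J'|\le2R|J'|.$$
So if $J'$ lies in a $\xi$-class with exponent $e$, then $|J'|>2^e/(2R)$. By Claim 2, each $\xi$-class contains at most $2T+1$ such intervals. By Claim 1, there are at most $18bT^2$ in total.

Select $J$, discard these intervals, and repeat with those that are left. This selects a proportion at least $1/(19bT^2)$, which proves the lemma. ∎

## 5. Proof of Theorem 1.1

**Proposition 5.1.** *Let $C_0\ge100$ be a sufficiently large absolute constant, and let $q\ge C_0k$ be an integer. If $f$ is $k$-convex, $K\le N^{q^{-31}}$, and $N$ is sufficiently large in terms of $q$, then*
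$$|S_{q^{20}}|\ge N^{(k+1)(1-8/q)}.$$

*Proof.* Put $m=q^{20}$. We may assume that $|S_m|\le N^{k+1}$. Define
$$b=q^4,\qquad \ell=q^5,\qquad s=q^{16},\qquad T=N^{q^{-2}},\qquad L=N^{q^{-14}},$$
$$M=\lfloor N^{q^{-11}}\rfloor,\qquad n=M^{\ell+1},\qquad \alpha=(16K)^{k+3}.$$
For large $N$ these parameters satisfy
$$|S_m|^k\le N^{q^2}=T^b=L^s,\qquad 8Kn\le N^{3q^{-6}},\tag{7}$$
$$\alpha\le L^{2k^3}(2\alpha)^{2C_1k^3s}\le M.\tag{8}$$
To check the last inequality, note that its left side is $O_q(N^\theta)$, where
$$\theta=2k^3q^{-14}+2C_1k^3(k+3)q^{-15}\le\big(2C_0^{-3}+8C_1C_0^{-4}\big)q^{-11}\le\tfrac12q^{-11}.$$

Take $d,D,\mathcal B$ from Lemma 2.2(b), with block size $n$. Then $|\mathcal B|\ge N^{1-1/q}$ and $|D|\le N^{3q^{-6}}$. Every block satisfies $B-B\subset D$, so $|B-B|\le8K|B|$. For $1\le j\le k$ put
$$J_{j,B}=f^{(j)}(I_B).$$
For each fixed $j$ these are pairwise disjoint compact intervals of positive length, because $f^{(j)}$ is continuous and strictly monotone.

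**Step 1: choosing a scale in each block.** Fix $B\in\mathcal B$. Lemma 2.3 gives distinct $t_1,\dots,t_k\in D$ and a set $W\subset B$ with $W+t_i\subset B$ for all $i$. By (8), $|W|\ge n/(16K)^k\ge M^\ell$.

For $1\le l\le\ell$, let $\rho_l$ be the least diameter of an $M^l$-element subset of $W$. Then $\rho_l>0$ and $\rho_l\in W-W\subset D$. Splitting $M^{l+1}$ points into $M$ consecutive groups shows that $\rho_{l+1}\ge M\rho_l$. Let $l^*<\ell$ be the least index minimising $\rho_{l+1}/\rho_l$, and put
$$Q=\rho_{l^*+1}/\rho_{l^*}\ge M,\qquad \Delta=\rho_{l^*+1}\le d.$$

Choose $B_1\subset W$ with $M^{l^*+1}$ elements and diameter $\Delta$. By the definition of $\rho_{l^*}$, every subset of $B_1$ with at least $|B_1|/M$ elements has diameter at least $\Delta/Q$.

The set $W$ contains at least $|W|/(2|B_1|)$ disjoint groups of $|B_1|$ consecutive elements, each of diameter at least $\Delta$. By Plünnecke–Ruzsa, $|W+W-W|\le|B+B-B|\le(8K)^3n$. Lemma 2.2(a) now gives
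$$|B_1-B_1|\le2\,|(W-W)\cap[0,\Delta]|\le\frac{4|B_1|(8K)^3n}{|W|}\le\alpha|B_1|.$$

We also have $B_1^*\subset I_B$. By (7) and (8), Lemma 3.2 applies to $B_1$ for every $1\le j\le k$. It gives $y_{j,B}\in S_{4k^3s}$, a point $\xi_{j,B}\in J_{j,B}$, and a number $c_j=a_j(H_j^j-H_j'^j)$ with $H_j,H_j'\in D$, such that
$$\Gamma^{-1}(\Delta/Q)^j\le c_j\le\Gamma\Delta^j,\qquad |y_{j,B}-c_j\xi_{j,B}|\le\Gamma\Delta^j|J_{j,B}|.\tag{9}$$
Here $\Gamma\ge1$ depends only on $q$.

**Step 2: making the parameters uniform.** The numbers $t_i,\rho_l,H_j,H_j'$ attached to a block form a list of $\ell+3k\le2q^5$ elements of $D$. There are at most $N^{6/q}$ such lists. Pass to a family of at least $N^{1-7/q}$ blocks with the same list. The numbers $t_i,\rho_l,Q,\Delta,c_j$ are now independent of $B$.

**Step 3: separation.** Put $R=Q^{k+1}$, and put $h_l=\rho_{lq}$ for $1\le l\le b$. The minimality of $Q$ gives $h_{l+1}/h_l\ge Q^q\ge4R$.

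Fix $1\le j\le k$, and define
$$\lambda_i=(j-1)!\prod_{i'\le j,\ i'\ne i}(t_i-t_{i'})^{-1}\quad(i\le j),\qquad Z_j=\lambda_1\cdot S_1+\dots+\lambda_j\cdot S_1.$$
Then $bZ_j=\sum_i\lambda_i\cdot S_b$, so (7) gives $|bZ_j|\le|S_b|^j\le T^b$.

We claim that $Z_j$ meets every $h_l\cdot J_{j,B}$. The set $W$ attached to $B$ contains a pair $w,w+h_l$. The function $g(t)=f(w+h_l+t)-f(w+t)$ is defined on the convex hull of the $t_i$, and $g(t_i)\in S_1$ for each $i$. The mean value theorem for divided differences, followed by the ordinary mean value theorem, gives
$$\sum_{i\le j}\lambda_ig(t_i)=g^{(j-1)}(\tau)=h_lf^{(j)}(\zeta)$$
for some $\tau$ in the convex hull of the $t_i$ and some $\zeta\in[\min B,\max B]$. This proves the claim.

Apply Lemma 4.1 successively for $j=1,\dots,k$, each time to the intervals $J_{j,B}$ of the surviving blocks. The total loss is a factor of at most $(200b^2T^3)^k\le N^{1/(2q)}$, so at least $20bT$ blocks are available at every stage. Then keep only every $\lceil6\Gamma\rceil$-th surviving block, in increasing order.

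We obtain a family $\mathcal B'$ of at least $N^{1-8/q}$ blocks and numbers $\Lambda_1,\dots,\Lambda_k>0$ with the following properties.

* (i) For each $j$, the intervals $J_{j,B}$ all lie in $[\Lambda_j,2\Lambda_j]$ or all lie in $[-2\Lambda_j,-\Lambda_j]$.
* (ii) For $B\ne B'$ and each $j$, we have $\operatorname{dist}(J_{j,B},J_{j,B'})\ge Q^{k+1}\max(|J_{j,B}|,|J_{j,B'}|)$.
* (iii) For $B\ne B'$, we have $|\min B-\min B'|\ge6\Gamma\Delta$.

Property (iii) holds because the intervals $I_B$ are disjoint and have length $3d\ge\Delta$.

**Step 4: squeezing.** Put
$$Y_0=\{f(\min B):B\in\mathcal B'\},\qquad Y_j=\{y_{j,B}:B\in\mathcal B'\}\quad(1\le j\le k).$$
By (9) and (i),
$$\operatorname{diam}Y_j\le3\Gamma\Delta^j\Lambda_j\qquad(1\le j\le k).\tag{10}$$
Since $Q\ge M\ge8\Gamma^2$ for large $N$, (9) and (ii) show that, for $B\ne B'$,
$$|y_{j,B}-y_{j,B'}|\ge(Q/\Gamma-2\Gamma)\Delta^j\max(|J_{j,B}|,|J_{j,B'}|)\ge6\Gamma\Delta^j|J_{j,B}|>0.\tag{11}$$
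Together with the injectivity of $f$, this shows that $|Y_j|=|\mathcal B'|$ for $0\le j\le k$.

Let $1\le j<k$. By (i), $|f^{(j+1)}|\ge\Lambda_{j+1}$ on $I_B$, so $|J_{j,B}|\ge\Delta\Lambda_{j+1}$. Now (10) and (11) give $\operatorname{gap}Y_j\ge2\operatorname{diam}Y_{j+1}$.

For $j=0$, property (i) and the monotonicity of $f'$ give $|f'|\ge\Lambda_1$ on the convex hull of the intervals $I_B$ with $B\in\mathcal B'$. By (iii) and (10), $\operatorname{gap}Y_0\ge6\Gamma\Delta\Lambda_1\ge2\operatorname{diam}Y_1$.

Lemma 2.1 therefore gives $|Y_0+\dots+Y_k|=|\mathcal B'|^{k+1}$. This sumset lies in $f(A)+S_{4k^4s}$. Since $1+4k^4s\le m$, it lies in a translate of $S_m$, and the proposition follows. ∎

*Proof of Theorem 1.1.* The theorem is trivial if $N$ is bounded in terms of $q$. It is also trivial if $K>N^{q^{-31}}$, since then $K^{q^{32}}>N^{k+1}$. So we may apply Proposition 5.1.

Put $F=f(A)$ and $m'=q^{21}$. Some $0\le i<m'$ satisfies $|iF+F|\le|m'F|^{1/m'}|iF|$. Plünnecke–Ruzsa gives
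$$|S_{q^{20}}|\le|m'F|^{2/q}\,|iF|\le|m'F|^{1+2/q}.$$
Hence $|m'F|\ge N^{(k+1)(1-10/q)}\ge N^{k+1-\varepsilon}$. ∎

## 6. Proof of Theorem 1.3

For bounded $K$ we can find any fixed pattern inside $A$. To avoid all losses, we construct short patterns that satisfy an exact mean value theorem.

**Lemma 6.1.** *For each $j\ge1$ there are $r\le2j^4$, signs $\sigma_1,\dots,\sigma_r$ with sum zero, nonnegative integers $x_1,\dots,x_r$, and $c_j>0$ with the following property. For every $\phi\in C^j[0,\max x_i]$ there is $\zeta$ in that interval such that*
$$\sum_i\sigma_i\phi(x_i)=c_j\phi^{(j)}(\zeta).$$

*Proof.* For $j=1$ use $\phi(1)-\phi(0)$. Let $j\ge2$. Suppose that a finitely supported signed measure $\nu$ annihilates polynomials of degree less than $j$. Taylor's formula gives
$$\int\phi\,d\nu=\int\phi^{(j)}(y)\kappa_\nu(y)\,dy,\qquad \kappa_\nu(y)=\frac1{(j-1)!}\int(x-y)_+^{j-1}\,d\nu(x).$$
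The kernel $\kappa_\nu$ is continuous and vanishes outside the convex hull of the support. It suffices to find such a nonzero $\nu$ with $\kappa_\nu\ge0$, consisting of at most $2j^4$ atoms of weight $\pm1$ at rational points. We can then clear denominators, translate, and apply the mean value theorem for integrals.

*A real solution.* Take a monic polynomial $P$ of degree $j$ with simple real roots, the smallest negative and the largest positive. For a small $\tau_0>0$ and $0\le\tau\le\tau_0$, let $p_1(\tau)<\dots<p_j(\tau)$ be the roots of $P-\tau$. These are smooth, strictly monotone functions of $\tau$ with disjoint ranges, and $p_1(\tau)<0<p_j(\tau)$. Put
$$\nu^*=\sum_i\big(\delta_{p_i(\tau_0)}-\delta_{p_i(0)}\big).$$
Since $p_i'=\prod_{l\ne i}(p_i-p_l)^{-1}$, we have
$$\int\phi\,d\nu^*=\int_0^{\tau_0}\phi'[p_1(\tau),\dots,p_j(\tau)]\,d\tau,$$
where the brackets denote a divided difference. So $\nu^*$ annihilates polynomials of degree less than $j$.

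For $\phi(x)=(x-y)_+^{j-1}$, the integrand is a positive multiple of the B-spline with knots $p_i(\tau)$, evaluated at $y$. A B-spline is nonnegative, and is positive strictly between its extreme knots [dB]. Hence $\kappa_{\nu^*}>0$ throughout the interior of the convex hull of the support of $\nu^*$.

*A rational solution.* Move each atom of $\nu^*$ to a rational point at distance less than $\theta$, and let $\theta\to0$. The moments of orders $1,\dots,j-1$ are now rational and $o(1)$. We cancel them in increasing order.

To cancel the $l$th moment, add the measure
$$\sum_i\sigma_i\big(\delta_{ux_i+v}-\delta_{ux_i}\big),$$
where $(\sigma_i,x_i)$ is the pattern of order $l-1$ from Lemma 2.4. For $l=1$ use the single pair $(\sigma_1,x_1)=(1,0)$, and set $a_0=1$. The added measure has vanishing moments of order less than $l$, and its $l$th moment is $l!\,a_{l-1}u^{l-1}v$.

Let $e=o(1)$ be the current $l$th moment. Choose a positive rational $u$ tending to zero slowly enough that $e/u^{l-1}=o(1)$, and put $v=-e/(l!\,a_{l-1}u^{l-1})$. The new atoms are rational and tend to $0$, so the remaining moments of order less than $j$ stay rational and $o(1)$.

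The resulting measure $\nu$ annihilates polynomials of degree less than $j$. It has at most $2j+2+4\sum_{l\le j-2}l^3\le2j^4$ atoms. Each correction has total weight zero and atoms tending to $0$, so $\kappa_\nu\to\kappa_{\nu^*}$ uniformly.

It remains to check the sign of $\kappa_\nu$. Each of the two extreme atoms of $\nu$ stays a fixed positive distance from all the other atoms. Between the two largest atoms, $\kappa_\nu(y)=\sigma(x-y)^{j-1}/(j-1)!$, where $\sigma\delta_x$ is the largest atom. Between the two smallest, the vanishing moments give $\kappa_\nu(y)=-\sigma(x-y)^{j-1}/(j-1)!$, where $\sigma\delta_x$ is the smallest atom. The signs are the same as for $\nu^*$, so $\kappa_\nu$ is positive on both of these open intervals. On the compact interval between them it is positive for small $\theta$, by uniform convergence. ∎

*Proof of Theorem 1.3.* All implied constants may depend on $k$ and $K$, and we may assume that $N$ is large. Let $X$ be the largest entry in the patterns of Lemma 6.1 for $j\le k$.

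By the theorems of Freiman and Szemerédi (see [TV]), there is $n=n(k,K)$ such that every set $B$ of $n$ reals with $|B-B|\le8Kn$ contains a nontrivial arithmetic progression of $X+1$ terms. Apply Lemma 2.2(b) with this $n$. Every block then contains such a progression, with common difference in $D$.

Since $|D|\ll1$, there are $H>0$ and $\gg N$ blocks $B$ that contain a progression $a_B+H\cdot\{0,\dots,X\}$. Put $P_B=[a_B,a_B+XH]$, $c_0=1$ and $y_{0,B}=f(a_B)$. Lemma 6.1, applied to $x\mapsto f(a_B+Hx)$, gives $y_{j,B}\in S_{j^4}$ for $1\le j\le k$ such that
$$y_{j,B}=c_jH^jf^{(j)}(\zeta_{j,B}),\qquad \zeta_{j,B}\in P_B.$$
This formula also holds for $j=0$.

Let $\Gamma=2\max_{0\le j<k}c_{j+1}/c_j$. Each of $f',\dots,f^{(k)}$ has at most one zero. We may therefore pass to a family $\mathcal F_0$ of $\gg N$ blocks whose intervals $P_B$ are at mutual distance at least $\Gamma H$ and lie in one interval containing none of these zeros. On that interval, each of $f',\dots,f^{(k)}$ has constant sign and monotone absolute value.

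For $j=0,\dots,k-1$, split $\mathcal F_j$ into a left half and a right half, as equally as possible. Let $\Lambda_{j+1}$ be the value of $|f^{(j+1)}|$ at a point between the halves. Let $\mathcal G_j$ be the half on whose side $|f^{(j+1)}|\ge\Lambda_{j+1}$, and let $\mathcal F_{j+1}$ be the other half. Finally put $\mathcal G_k=\mathcal F_k$.

Let $Y_j=\{y_{j,B}:B\in\mathcal G_j\}$. Strict monotonicity of $f^{(j)}$ gives $|Y_j|=|\mathcal G_j|\gg N$. For $j<k$, the mean value theorem and the inclusion $\mathcal G_{j+1}\subset\mathcal F_{j+1}$ give
$$\operatorname{gap}Y_j\ge\Gamma c_jH^{j+1}\Lambda_{j+1}\ge2c_{j+1}H^{j+1}\Lambda_{j+1}\ge2\operatorname{diam}Y_{j+1}.$$
By Lemma 2.1, $|Y_0+\dots+Y_k|\gg N^{k+1}$. This sumset lies in $f(A)+S_{k^5}=(k^5+1)f(A)-k^5f(A)$. ∎

## 7. Bradshaw's conjecture

Bradshaw [Br] conjectured that
$$|2^kf(A-A)-(2^k-1)f(A-A)|\gg_k|A|^{k+1}$$
for every $k$-convex $f$ and every finite $A\subset\mathbb R$. The construction of Bloom, Sawin, Schildkraut and Zhelezov [BSSZ] quickly disproves this for large $k$.

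**Proposition 7.1.** *Let $f=\exp$. For every sufficiently large $k$ there are arbitrarily large finite sets $A\subset\mathbb R$ with*
$$|2^kf(A-A)-(2^k-1)f(A-A)|\le|A|^{6k/\log k}.$$

*Proof.* We use the following facts from [BSSZ, §3], which rest on Martinet's towers. There is an absolute constant $C$ such that, for infinitely many $d$, some totally real field $F\subset\mathbb R$ of degree $d$ has both of the following properties for all $X,Y\ge1$.

* At most $(2X+1)^d$ algebraic integers of $F$ have all their conjugates in $[-X,X]$.
* At least $Y^{d-1}d^{-1/2}C^{-d}$ units of $F$ have all their conjugates of absolute value in $[e^{-Y},e^Y]$.

Take $Y=k$. Let $G$ be the set of positive units of the second kind, and put $A=\log G$. For $k\ge4C^2$ and $d$ large, $|A|\ge k^{d/2}$.

We have $f(A-A)=G/G$. So every element of the sumset in the statement is an algebraic integer whose conjugates have absolute value at most $2^{k+1}e^{2k}$. For large $k$, the number of these is at most
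$$(2^{k+2}e^{2k}+1)^d\le e^{3kd}\le|A|^{6k/\log k}.\qquad∎$$
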